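\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{xcolor}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\defn}[1]{\emph{\color{blue}#1}}
\newcommand{\vp}[1]{\mathtt{#1}^{+}\,}
\newcommand{\vm}[1]{\mathtt{#1}^{-}\,}
\newcommand{\vz}[1]{\underline{\mathtt{#1}}\;\,}
\newcommand{\vu}[1]{\mathtt{#1}\;\,}
\DeclareMathOperator{\lk}{lk}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\title{Non-realizability by deleting a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof, free of determinants and machine computation, of Pfeifle's theorem that
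  the centrally symmetric spheres $\Delta^d_n$ of Jockusch and of Novik and Zheng are not polytopal for $n-2\ge d\ge3$.
  In dimensions $3$ and $4$, to which the theorem reduces,
  one pair of antipodal vertices would have to be visible from both vertices of another such pair, which convexity forbids.
  We also replace the certificates for Zheng's balanced $3$-sphere and for four prismatoids of Criado and Santos
  by the observation that a line cuts a convex polygon into at most two arcs.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial sphere is \defn{polytopal}, or \defn{realizable}, if it is isomorphic to the boundary complex of a convex polytope.
Deleting a vertex~$p$ from a simplicial polytope uncovers some new faces, and the old boundary complex restricts what they can be.
We use this to show that certain spheres are not polytopal.
The smallest case already contains the whole idea, so we begin there and justify the three geometric steps afterwards, in Lemma~\ref{lem:visible}.

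\subsection{A first example: Jockusch's sphere on ten vertices}

Throughout, $\bar x=-x$.

\begin{example}
  The facets of Jockusch's $3$-sphere $\Delta^3_5$ are the following sets and their negatives:
  \begin{gather*}
    1235\quad 123\bar4\quad 1245\quad 12\bar34\quad 12\bar3\bar5\quad 12\bar4\bar5\quad 1\bar235\quad 1\bar23\bar4\\
    1\bar2\bar45\quad 1\bar345\quad 1\bar3\bar45\quad 1\bar3\bar4\bar5\quad 2345\quad 234\bar5\quad 23\bar4\bar5 .
  \end{gather*}
  Its only non-edges are the five antipodal pairs.
  Suppose that it bounds a polytope, and delete the vertex~$3$.
  The facet $1235$ disappears, and in its place we find a facet $125x$ that is visible from~$3$.
  Every old face inside $125x$ must have formed a face together with~$3$.
  Since
  \[
    3\bar3,\qquad 134,\qquad \bar123,\qquad 3\bar45,\qquad 13\bar5
  \]
  are not faces, $x$ is none of $\bar3$, $4$, $\bar1$, $\bar4$, $\bar5$. This leaves $x=\bar2$.
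  So the non-edge $2\bar2$ is visible from~$3$, and by the symmetry of the facet list it is also visible from~$\bar3$.
  But a non-face cannot be visible from two non-adjacent vertices.
\end{example}

\subsection{The whole family}

Novik and Zheng~\cite{NZ} extended Jockusch's $3$-spheres~\cite{Jockusch} to a family of $d$-spheres $\Delta^d_n$ on $2n\ge 2d+2$ vertices.
Our main purpose is to reprove the following result.

\begin{theorem}[Pfeifle~\cite{Pfeifle}]
  \label{thm:main}
  If $d\ge3$ and $n\ge d+2$, then $\Delta^d_n$ is not polytopal.
\end{theorem}

The realizations in question need not be centrally symmetric.
The range is best possible, as $\Delta^d_{d+1}$ bounds a cross-polytope and all spheres of dimension at most~$2$ are polytopal.
The proof consists of Lemma~\ref{lem:visible} and Section~\ref{sec:nz}.
The other spheres and prismatoids that \cite{Pfeifle} newly proves non-realizable
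are treated independently in Sections~\ref{sec:zheng} and~\ref{sec:prismatoids}.

\section{Motivation and overview}

\subsection{Why another proof?}

The spheres $\Delta^d_n$ maximize all face numbers among centrally symmetric $d$-spheres on $2n$ vertices~\cite{NZ},
so one would like to understand what keeps them from being convex.
Pfeifle's proof uses \emph{final polynomials}~\cite{BS}, which he assembles from trees of Pl\"ucker relations found by integer programming.
Theorem~\ref{thm:main} takes four such trees:
they have $6$ relations for~$\Delta^3_5$, $9$ for $\Delta^3_n$ with $n\ge6$, $18$ for~$\Delta^4_6$, and $28$ for $\Delta^4_n$ with $n\ge7$.
Gouveia, Macchia and Wiebe~\cite{GMW} later used linear programming to find another certificate for $\Delta^3_n$ with $n\ge6$,
as well as certificates for many prismatoids.
Chen and Wiebe~\cite{CW} have extended that computation to all $4091$ prismatoids in the collection of Criado and Santos~\cite{CS}.

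Here a single argument, about one facet and one of its vertices, replaces all four trees.

\subsection{Where the ideas come from}

To test polytopality by removing a vertex and refilling the hole is a classical idea.
It rests on the beneath--beyond theorem~\cite[Section~5.2]{Grunbaum}
and belongs to the early work on $3$-spheres with few vertices~\cite{GS,AS};
see \cite[Section~5.3]{BDL} for a recent use.
Accordingly, Lemma~\ref{lem:visible} only collects standard convexity in a convenient form.
Our contribution is to locate a facet of $\Delta^d_n$ at which the refilling is forced, and to play the two antipodal holes against each other.
The reduction of $d\ge5$ to $d=3$ by links is the one in~\cite{Pfeifle}, where it is credited to Zheng.

The arguments in Sections~\ref{sec:zheng} and~\ref{sec:prismatoids} owe more to~\cite{Pfeifle}:
we obtained their hyperplanes by reading his trees geometrically. Their verification does not use the trees.

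\section{Technical apparatus}

\subsection{Notation}

Polytopes are full-dimensional. By a \defn{face} of a polytope $P$ we mean a proper face, and we identify it with its set of vertices.
For each face~$S$ we fix an affine function \defn{$\gamma_S$} that vanishes on~$S$ and is positive on all other vertices.
We drop braces around single vertices.
The \defn{link} $\lk(S,\Sigma)$ of a face $S$ of a simplicial complex~$\Sigma$ consists of the faces $T$ with $S\cap T=\emptyset$ and $S\cup T\in\Sigma$.
Links in polytopal spheres are polytopal, because they bound iterated vertex figures~\cite[Lecture~2]{Ziegler}.

\subsection{Visibility}

\begin{convention}
  \label{conv}
  In this subsection, $P$ is a simplicial polytope whose vertex set $V$ has at least $\dim P+3$ elements and is in general position.
  General position costs nothing, since a small perturbation of the vertices does not change the boundary complex of a simplicial polytope.
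\end{convention}

\begin{definition}
  A set $S\subset V$ is \defn{visible from} the vertex $p$ if some affine function $\varphi$ satisfies
  \[
    \varphi(p)<0,\qquad \varphi\ge0\ \text{ on } V\setminus p,\qquad \varphi=0\ \text{ on } S .
  \]
\end{definition}

The set $S$ need not be a face. Subsets of a set visible from $p$ are again visible from~$p$.

\begin{lemma}
  \label{lem:visible}
  \leavevmode
  \begin{enumerate}
  \item If $F$ is a facet and $p\in F$, then $(F\setminus p)\cup x$ is visible from~$p$ for some vertex $x\notin F$.
  \item If a face $S$ is visible from~$p$, then $S\cup p$ is a face.
  \item If a set $S$ is visible from two distinct non-adjacent vertices $p$ and~$q$, then $S$ is a face.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Let $t>0$ be the minimum of $\gamma_F(v)/\gamma_{F\setminus p}(v)$ over the vertices $v\notin F$, and let it be attained at~$x$.
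  Then $\varphi=\gamma_F-t\gamma_{F\setminus p}$ has the required signs.

  (2) Let $\varphi$ show that $S$ is visible from~$p$, and choose $t>0$ so that $\varphi+t\gamma_S$ vanishes at~$p$.
  This function vanishes on $S\cup p$ and is positive on all other vertices.

  (3) Let $\varphi$ and $\psi$ show that $S$ is visible from $p$ and~$q$, respectively.
  Choose $t\ge0$ so that $\chi=\varphi+t\psi$ vanishes at~$q$.
  Then $\chi\ge0$ on $V\setminus p$.
  If $\chi(p)$ were negative, $q$ would be visible from~$p$, and hence adjacent to~$p$ by~(2).
  So $\chi\ge0$ on all of~$V$.
  By Convention~\ref{conv}, $\varphi$ is positive at some vertex other than $p$ and~$q$, and therefore so is~$\chi$.
  Thus the zeros of $\chi$ in~$V$ form a face. This face is a simplex and contains~$S$.
\end{proof}

\subsection{Signs around a face}

This subsection is not needed for Theorem~\ref{thm:main}.
Let $P$ be any polytope, and $T$ a face of dimension $\dim P-3$.
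A \defn{path around~$T$} is a sequence $v_1,\dots,v_k$ of $k\ge2$ distinct vertices outside~$T$
such that each $T\cup\{v_i,v_{i+1}\}$, for $i<k$, is a facet and a simplex.

\begin{lemma}
  \label{lem:polygon}
  Let $v_1,\dots,v_k$ be a path around~$T$, and let $\varphi\not\equiv0$ be an affine function that vanishes on~$T$.
  \begin{enumerate}
  \item The $v_i$ with $\varphi(v_i)>0$ are consecutive in the cyclic order $(v_1,\dots,v_k)$, and so are those with $\varphi(v_i)<0$.
  \item If $\varphi(v_i)=\varphi(v_j)=0$ and $j>i+1$, then $\varphi$ has one non-zero sign on $v_{i+1},\dots,v_{j-1}$,
    and the opposite sign on all $v_l$ with $l<i$ or $l>j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Pass to homogeneous coordinates and factor out the linear span of~$T$.
  The cone over~$P$ becomes the cone over a convex polygon, the face figure of~$T$,
  and $v_1,\dots,v_k$ land on the rays through consecutive vertices of this polygon.
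  The function $\varphi$ descends to a non-zero linear function on the quotient.
  Both claims now describe how a line meets a convex polygon.
\end{proof}

\section{Results}

\subsection{The spheres of Jockusch and of Novik and Zheng}
\label{sec:nz}

We first recall what we need of the construction~\cite[Definition~3.2, Lemma~3.3, Theorem~3.8]{NZ}.
The sphere $\Delta^d_n$ has vertex set $V_n=\{\pm1,\dots,\pm n\}$ and is invariant under $x\mapsto\bar x$.
For $d\ge3$, its non-edges are exactly the antipodal pairs.
The first member $\Delta^d_{d+1}$ consists of all subsets of $V_{d+1}$ without an antipodal pair.

Now let $d\in\{3,4\}$ and $k\ge d+1$, and put $m=k-d+1$.
The sphere $\Delta^d_k$ contains a $d$-ball $B_k$, called $B^{d,1}_k$ in~\cite{NZ}, with the facets
\begin{equation}
  \label{eq:ball}
  \begin{aligned}
    &e\cup\{m+1,\dots,k\} &&\text{for each edge $e$ of the path } (m,\dots,2,1,\bar m,\dots,\bar2,\bar1),\\
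    &\{1,\bar m,\dots,\bar\jmath,\,j+1,\dots,k\} &&\text{for } m<j\le k .
  \end{aligned}
\end{equation}
This ball is stacked, meaning that all its faces with at most $d-1$ vertices lie on its boundary, and it shares no facet with~$-B_k$.
To obtain $\Delta^d_{k+1}$, one replaces $B_k$ by the cone over $\partial B_k$ with apex $k+1$,
and $-B_k$ by the cone over $\partial(-B_k)$ with apex $\overline{k+1}$.
Every face created in this step contains one of the two new vertices. Hence:

\begin{itemize}
\item[(a)] The step deletes exactly the facets and the interior ridges of $B_k$ and~$-B_k$, and a deleted face never returns.
\item[(b)] For $T\subseteq V_k$, the set $T\cup\{k+1\}$ can be a face of a later sphere only if $T\in B_k$,
  and $T\cup\{\overline{k+1}\}$ only if $T\in-B_k$.
\end{itemize}

\begin{proposition}
  \label{prop:facet}
  Let $d\in\{3,4\}$ and $n\ge d+2$. Then $F=\{1,2,\dots,d,d+2\}$ is a facet of~$\Delta^d_n$.
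  For every vertex $x\notin F$ other than~$\bar2$, there is a non-face $M$ with $3\in M\subseteq F\cup x$ such that $M\setminus3$ is a face.
\end{proposition}

\begin{proof}
  By~\eqref{eq:ball}, the facets of the first ball $B_{d+1}$ are
  \begin{align*}
    &1234,\quad 1\bar234,\quad \bar1\bar234,\quad 1\bar2\bar34,\quad 1\bar2\bar3\bar4 &&\text{if } d=3,\\
    &12345,\quad 1\bar2345,\quad \bar1\bar2345,\quad 1\bar2\bar345,\quad 1\bar2\bar3\bar45,\quad 1\bar2\bar3\bar4\bar5 &&\text{if } d=4.
  \end{align*}
  About the later balls we only need that
  \begin{equation}
    \label{eq:13}
    \{1,3\}\notin B_k\quad\text{and}\quad\{1,3\}\notin -B_k\qquad\text{for } k\ge d+2 .
  \end{equation}
  Indeed, two vertices of the path in~\eqref{eq:ball} are adjacent in $B_k$ only if they are consecutive on the path.
  For $m\ge3$ the path passes through $1$, $3$, $\bar1$ and~$\bar3$, but neither $\{1,3\}$ nor $\{\bar1,\bar3\}$ is one of its edges.

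  The ridge $\{1,\dots,d\}$ lies in just one facet of $B_{d+1}$, so $F$ is created in the first step.
  It contains $\{1,3\}$, so by~\eqref{eq:13} it is never deleted.
  Next, choose $M$ as follows.
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{l|l|l}
      x & M & \text{why $M$ is not a face}\\\hline
      \bar3 & \{3,\bar3\} & \text{it is an antipodal pair}\\
      d+1 & \{1,3,\dots,d+1\} & \text{the first two facets of $B_{d+1}$ share $M$; use (a)}\\
      \bar1 & \{\bar1,2,\dots,d\} & \text{the last two facets of $B_{d+1}$ share $-M$; use (a)}\\
      \bar4,\dots,\overline{d+1} & \{3,x,d+2\} & \{3,x\}\notin B_{d+1}\text{; use (b)}\\
      \overline{d+2} & \{1,3,x\} & \{1,3\}\notin -B_{d+1}\text{; use (b)}\\
      |x|>d+2 & \{1,3,x\} & \text{use \eqref{eq:13} and (b)}
    \end{array}
  \]
  In the second and third rows, $M\setminus3$ is a face of $\Delta^d_{d+1}$ with $d-1$ vertices, and survives by~(a).
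  In the other rows it is a vertex or a non-antipodal pair, and so again a face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $d\in\{3,4\}$, and suppose that a polytope realizes~$\Delta^d_n$.
  It has dimension $d+1$ and at least $2d+4$ vertices, so we may adopt Convention~\ref{conv}.
  Take $F$ from Proposition~\ref{prop:facet}.
  By Lemma~\ref{lem:visible}(1), the set $(F\setminus3)\cup x$ is visible from~$3$ for some $x\notin F$.
  If $x\ne\bar2$, the proposition provides a face $M\setminus3$ inside this set for which $M$ is not a face, contrary to Lemma~\ref{lem:visible}(2).
  So $x=\bar2$, and $\{2,\bar2\}$ is visible from~$3$.

  Negation is an automorphism of~$\Delta^d_n$, so the same argument applied to the facet $-F$ shows that $\{2,\bar2\}$ is visible from~$\bar3$.
  Since $3$ and $\bar3$ are not adjacent, Lemma~\ref{lem:visible}(3) makes $\{2,\bar2\}$ an edge, a contradiction.

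  For the higher dimensions we use \cite[Proposition~4.1]{NZ}: if $c\ge3$ is odd and $r\ge c+1$, then
  \[
    \Delta^c_r
    \ = \
    \lk\big(\{r+1,r+2\},\,\Delta^{c+2}_{r+2}\big)
    \ = \
    \lk\big(\{r+1,r+2,r+3\},\,\Delta^{c+3}_{r+3}\big).
  \]
  Thus for $d\ge5$ the sphere $\Delta^d_n$ has $\Delta^{d-2}_{n-2}$ as a link if $d$ is odd, and $\Delta^{d-3}_{n-3}$ if $d$ is even.
  By induction on~$d$ this link is not polytopal, and hence neither is~$\Delta^d_n$.
\end{proof}

\subsection{Zheng's balanced sphere}
\label{sec:zheng}

Zheng~\cite{Zheng} found a $3$-sphere $Z$ with graph $K_{4,4,4,4}$.
Here and in the next subsection we use the vertex labels of the facet lists in~\cite[Section~5]{Pfeifle}.
From those lists we take only the paths displayed below:
in each row, $T$ together with any two successive vertices of the path is a facet.
Underlined vertices are zeros of the function under discussion, and superscripts record its signs.

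\begin{theorem}[\cite{Pfeifle}]
  The sphere $Z$ is not polytopal.
\end{theorem}

\begin{proof}
  In a realization in $\RR^4$, choose non-zero affine functions $\varphi$ and $\psi$ that vanish on $\mathtt{18bf}$ and $\mathtt{13bf}$, respectively.
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{c|c|l}
      \text{function} & T & \text{path around } T\\\hline
      \varphi & \mathtt{1f} & \vz8 \vp6 \vp a \vp4 \vz b \vm5 \vm9 \vm7\\
              & \mathtt{18} & \vz f \vp6 \vu e \vp4 \vu c \vm5 \vu d \vm7\\\hline
      \psi    & \mathtt{bf} & \vz3 \vp6 \vp2 \vp4 \vz1 \vm5 \vm0 \vm7\\
              & \mathtt{3b} & \vz f \vp6 \vu d \vp4 \vu c \vm5 \vu e \vm7
    \end{array}
  \]
  After negating the functions if necessary, Lemma~\ref{lem:polygon}(2) gives the signs in the first row of each block.
  We copy them to the second row, where Lemma~\ref{lem:polygon}(1) yields
  $\varphi(\mathtt e)>0>\varphi(\mathtt d)$ and $\psi(\mathtt d)>0>\psi(\mathtt e)$.
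  So $(\varphi,\psi)$ takes all four sign patterns on the vertices $\mathtt4,\mathtt e,\mathtt d,\mathtt5$.
  Consequently $\varphi$ and $\psi$ are linearly independent, and no linear combination of them is positive on all four vertices.
  But they span the two-dimensional space of affine functions vanishing on the triangle $\mathtt{1bf}$, and this space contains $\gamma_{\mathtt{1bf}}$.
\end{proof}

\subsection{Four topological prismatoids}
\label{sec:prismatoids}

The smallest non-$d$-step topological prismatoids found by Criado and Santos~\cite{CS} are four $4$-dimensional complexes on $14$~vertices.
A realization of one of them is a $5$-polytope whose facets are the $4$-simplices of the complex and two further facets, the bases.

\begin{theorem}[\cite{Pfeifle}]
  None of the prismatoids \#1039, \#1963, \#2669 and \#3513 is realizable.
\end{theorem}

\begin{proof}
  In a realization in $\RR^5$, choose a non-zero affine function $\varphi$ that vanishes on the five vertices in the second column.
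  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{c|c|c|l}
      \text{prismatoid} & \varphi=0\text{ on} & T & \text{path around } T\\\hline
      \#1039 & \mathtt{0145d} & \mathtt{014} & \vz5 \vp f \vp b \vp c \vz d \vm a \vm e\\
             &                & \mathtt{05d} & \vm a \vp b \vm e \vp c\\\hline
      \#1963 & \mathtt{025cf} & \mathtt{025} & \vz f \vp a \vp e \vz c \vm g \vm6\\
             &                & \mathtt{25c} & \vz0 \vp e \vp b \vp d \vp a \vz f \vm1\\
             &                & \mathtt{0cf} & \vm1 \vz5 \vp a \vm6 \vp b\\\hline
      \#2669 & \mathtt{234ab} & \mathtt{23a} & \vz4 \vp e \vp1 \vp g \vz b \vm f \vm c \vm d\\
             &                & \mathtt{4ab} & \vp1 \vm d \vm c \vp g \vz2 \vm f\\\hline
      \#3513 & \mathtt{14abg} & \mathtt{abg} & \vm f \vm3 \vz1 \vp5 \vp0 \vz4 \vm c\\
             &                & \mathtt{1bg} & \vz a \vp5 \vp2 \vp6 \vp0 \vz4 \vm c\\
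             &                & \mathtt{14a} & \vm c \vz g \vp0 \vm f \vp2
    \end{array}
  \]
  In each block, Lemma~\ref{lem:polygon}(2) determines the signs in the first row, after negating $\varphi$ if necessary.
  It also determines those in the middle row, if there is one, because that row shares a vertex of non-zero sign with the first.
  The signs in the last row are copied from the rows above it.
  They contain four alternating entries, which contradicts Lemma~\ref{lem:polygon}(1).
\end{proof}

Chen and Wiebe~\cite{CW} ask whether the prismatoids of Criado and Santos fail to be realizable for common combinatorial reasons.
The four smallest ones do. We have not examined the others.

\begin{thebibliography}{99}

\bibitem{AS}
A.~Altshuler and L.~Steinberg,
\emph{Neighborly $4$-polytopes with $9$ vertices},
J. Combin. Theory Ser.~A \textbf{15} (1973), 270--287.

\bibitem{BS}
J.~Bokowski and B.~Sturmfels,
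\emph{Computational Synthetic Geometry},
Lecture Notes in Math. 1355, Springer, 1989.

\bibitem{BDL}
J.~Briggs, M.~G.~Dobbins and S.~Lee,
\emph{Transversals and colorings of simplicial spheres},
arXiv:2111.06560.

\bibitem{CW}
Y.~Chen and A.~Wiebe,
\emph{Non-realizability of 4091 topological prismatoids},
arXiv:2611.38348.

\bibitem{CS}
F.~Criado and F.~Santos,
\emph{Topological prismatoids and small simplicial spheres of large diameter},
Exp. Math. \textbf{31} (2022); arXiv:1807.03030.

\bibitem{GMW}
J.~Gouveia, A.~Macchia and A.~Wiebe,
\emph{General non-realizability certificates for spheres with linear programming},
J. Symbolic Comput. \textbf{114} (2023); arXiv:2109.15247.

\bibitem{Grunbaum}
B.~Gr\"unbaum,
\emph{Convex Polytopes}, 2nd ed.,
Graduate Texts in Math. 221, Springer, 2003.

\bibitem{GS}
B.~Gr\"unbaum and V.~P.~Sreedharan,
\emph{An enumeration of simplicial $4$-polytopes with $8$ vertices},
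J. Combin. Theory \textbf{2} (1967), 437--465.

\bibitem{Jockusch}
W.~Jockusch,
\emph{An infinite family of nearly neighborly centrally symmetric $3$-spheres},
J. Combin. Theory Ser.~A \textbf{72} (1995), 318--321.

\bibitem{NZ}
I.~Novik and H.~Zheng,
\emph{Highly neighborly centrally symmetric spheres},
Adv. Math. \textbf{370} (2020), 107238; arXiv:1907.06115.

\bibitem{Pfeifle}
J.~Pfeifle,
\emph{Positive Pl\"ucker tree certificates for non-realizability},
Exp. Math. \textbf{33} (2024); arXiv:2012.11500.
We refer to the version of December 2020.

\bibitem{Zheng}
H.~Zheng,
\emph{Ear decomposition and balanced neighborly simplicial manifolds},
Electron. J. Combin. \textbf{27} (2020).

\bibitem{Ziegler}
G.~M.~Ziegler,
\emph{Lectures on Polytopes},
Graduate Texts in Math. 152, Springer, 1995.

\end{thebibliography}

\end{document}
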